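# A short proof of the adiabatic reduction for elastic surface waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of de Hoop, Iantchenko, Nakamura and Zhai on elastic surface waves, which intertwines the elastic operator with an effective Hamiltonian to all orders. We prescribe the effective Hamiltonian as an affine function of the intertwining symbol. Every coefficient is then obtained from one invertible boundary value problem, with no solvability condition. We also derive their description of the spectrum and their Weyl laws from a single elementary count. Finally, we show by an example that the eigenvalue in the main theorem has to be isolated, a hypothesis which the original statement leaves implicit.

## 1. Introduction

We consider an anisotropic elastic half space which is stratified near its boundary on the scale $\epsilon$ of the wave length. The elastic operator then has a symbol $H=H_0+\epsilon H_1$ whose values are ordinary differential operators in depth. Building on the acoustic theory of Colin de Verdière [2], de Hoop, Iantchenko, Nakamura and Zhai [3, Theorem 2.1] attach to an eigenvalue $\Lambda$ of $H_0$ of constant multiplicity two symbols, $\Phi$ and $a$, with $H\circ\Phi=\Phi\circ a$. The leading term of $\Phi$ is the eigenprojection $\Pi$, and that of $a$ is $\Lambda I$. Their surface-wave equations and parametrices rest on this identity.

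We know of two approaches to such identities. The one in [3], as in the operator separation of variables of Belov, Dobrokhotov and Tudorovskiy [1], meets a singular equation at each order. One chooses $a_m$ to satisfy a solvability condition and then finds $\Phi_m$ on the complement of the eigenspace. The other approach first constructs a projection in the algebra of symbols, by induction or from a formal resolvent; see Sjöstrand [8] and Panati, Spohn and Teufel [6]. In elasticity there is the further complication that the domain of $H_0$ varies over phase space.

Here we set $a=\Lambda I+\Pi(\Phi-\Pi)$ from the outset. Only one unknown remains, and the equations to be solved are no longer singular. No solvability condition, reduced resolvent or projection in the symbol algebra is needed, and the boundary condition is just a second component of the equation. Making an operator invertible by adding the projection onto its kernel is a classical device, known as Schmidt's lemma [10] and closely related to Grushin problems [9]. What we add is the normalization of $a$ that brings it to bear on this problem.

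The statement in [3] does not say that $\Lambda$ is isolated. Its proof uses this when it inverts $H_0-\Lambda$ on the complement of the eigenspace. We assume it explicitly, and we prove that the theorem is false without it.

The eigenvalues are studied in [3] by Dirichlet–Neumann bracketing, results on homogeneous half spaces, a relative compactness argument and a pseudodifferential trace formula. We replace these by a comparison with periodic problems on small cells. Freezing coefficients on cells goes back to Weyl and Courant (see [7, §XIII.15]), and it is standard that finitely many linear constraints change an eigenvalue count by a bounded amount. Periodic cells are convenient because Fourier series diagonalize them for any anisotropy.

The paper is organized as follows. In Section 2, we prove the main theorem. In Section 3, we determine the spectrum of $H_0$, and in Section 4, we deduce Weyl's laws. In Section 5, we give the example of an embedded eigenvalue. Section 2 does not depend on the later sections, and no result of [3] is used.

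## 2. Semiclassical construction of effective Hamiltonians

Let $x\in\mathbb R^2$ and $Z\in\mathbb R^-=(-\infty,0]$. The density-normalized stiffness tensor $C_{ijkl}(x,Z)$ is real, smooth, and independent of $Z$ for $Z\le Z_I<0$. It satisfies $C_{ijkl}=C_{jikl}=C_{klij}$ and, for some $\delta>0$ and all complex symmetric matrices $e$,
$$
C(Z)[e]:=\sum C_{ijkl}(x,Z)\,e_{ij}\overline{e_{kl}}\ \ge\ \delta|e|^2 .
$$
We write $L^2,H^1,H^2$ for the spaces of $\mathbb C^3$-valued functions on $\mathbb R^-$, and regard $\xi\in\mathbb R^2\setminus0$ as a horizontal vector in $\mathbb R^3$.

### 2.1. The operators in depth

With $D=-\mathrm i\partial_Z$, and $j,k$ running over $1,2$, put
$$
T_{il}=C_{i33l},\qquad R_{il}=\sum_j C_{ij3l}\xi_j,\qquad Q_{il}=\sum_{j,k}C_{ijkl}\xi_j\xi_k .
$$
The elastic operator has the symbol $H=H_0+\epsilon H_1$, and the surface traction has the symbol $B$, where
$$
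H_0=DTD+RD+DR^T+Q,\qquad Bv=(Tv'+\mathrm iR^Tv)(0),
$$
$$
(H_1)_{il}=-\sum_j(\partial_{x_j}C_{ij3l})\,\partial_Z-\mathrm i\sum_{j,k}(\partial_{x_j}C_{ijkl})\,\xi_k .
$$
These are bounded on the fixed space $H^2$ and smooth in $(x,\xi)$. Since $T$ is positive definite, $B:H^2\to\mathbb C^3$ is onto. We let $\mathcal D=\ker B$.

The form
$$
q(v)=\int_{-\infty}^0C(Z)[e(v)]\,\mathrm dZ,\qquad e(v)=\operatorname{sym}(\xi\otimes v+e_3\otimes Dv),
$$
is nonnegative, and it is closed on $H^1$ because its leading coefficient is $T$. Integration by parts gives $q(v,w)=\langle H_0v,w\rangle+Bv\cdot\overline{w(0)}$. The self-adjoint operator of $q$ is therefore $H_0$ with domain $\mathcal D$. Spectral notions refer to this operator.

A *symbol* on an open set $U\subset T^*\mathbb R^2\setminus0$ is a formal power series in $\epsilon$ whose coefficients are norm-smooth operator-valued functions on $U$. Juxtaposition denotes the pointwise product, and
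$$
A\circ A'=\sum_\gamma\frac{(-\mathrm i\epsilon)^{|\gamma|}}{\gamma!}\,\partial_\xi^\gamma A\;\partial_x^\gamma A' .
$$
By Borel's lemma, such series are asymptotic expansions of smooth functions. An identity between series then holds modulo $\mathcal O(\epsilon^\infty)$ on compact subsets of $U$.

The boundary condition can be imposed on a symbol $\Phi$ in two ways:
$$
B\circ\Phi=0\qquad\text{or}\qquad B\Phi=0. \tag{2.1}
$$
The first makes $\operatorname{Op}_\epsilon(\Phi)W$ traction free to all orders. The second says that each coefficient of $\Phi$ maps into $\mathcal D$, as in [3]. We treat both.

### 2.2. The intertwining symbol

**Theorem 2.1.** *Let $\Lambda(x,\xi)$ be a continuous branch of isolated eigenvalues of $H_0(x,\xi)$, of constant multiplicity $d$ on $U$, and let $\Pi$ be the eigenprojection. Then $\Lambda$ and $\Pi$ are smooth. For either condition in (2.1), there is a unique symbol $\Phi=\Pi+\sum_{m\ge1}\epsilon^m\Phi_m$, with coefficients in $\mathcal L(L^2,H^2)$, which satisfies that condition and*
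$$
H\circ\Phi=\Phi\circ a,\qquad\text{where}\quad a=\Lambda I+\Pi(\Phi-\Pi).
$$
*In particular, $\Phi_m\in\mathcal L(\mathcal D,L^2)$, $a_0=\Lambda I$, and $a_m=\Pi\Phi_m\in\mathcal L(L^2,\mathcal D)$ for $m\ge1$.*

*Proof.* Let $S$ be bounded on $L^2$. As $B$ is onto with kernel $\mathcal D$, the operator
$$
P_S=(H_0-S,\ B):\ H^2\to L^2\oplus\mathbb C^3
$$
is invertible exactly when $H_0-S:\mathcal D\to L^2$ is. It acts between fixed spaces, so its inverse is smooth in $(x,\xi)$ whenever $S$ is.

Smoothness of $\Lambda$ and $\Pi$ follows in the usual way [5]. Near a given point of $U$, integrate $(z-H_0)^{-1}=-P_z^{-1}(\,\cdot\,,0)$ over a small fixed circle about $\Lambda$. This gives a spectral projection which is smooth in $\mathcal L(L^2,H^2)$, and hence has constant rank $d$. Since $\Lambda$ stays inside the circle with multiplicity $d$, this projection is $\Pi$. Then $\Lambda=\langle H_0\Pi v,\Pi v\rangle/\|\Pi v\|^2$, for a fixed $v$ with $\Pi v\ne0$, is smooth too.

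Now take $S=\Lambda+\Pi$. The operator $H_0-\Lambda-\Pi$ equals $-I$ on the eigenspace and is invertible on its orthogonal complement, so $P=P_{\Lambda+\Pi}$ has a smooth inverse on $U$. Consider the pair
$$
(H\circ\Phi-\Phi\circ a,\ B\circ\Phi),
$$
with $B\Phi$ as the second entry if that condition was chosen. Its coefficient of $\epsilon^0$ is $((H_0-\Lambda)\Pi,\ B\Pi)=0$. For $m\ge1$, since $a_m=\Pi\Phi_m$, its coefficient of $\epsilon^m$ is
$$
(H_0\Phi_m-\Phi_m\Lambda-\Pi a_m,\ B\Phi_m)+F_m=P\Phi_m+F_m ,
$$
where $F_m$ is smooth with values in $\mathcal L(L^2,L^2\oplus\mathbb C^3)$ and involves only $\Phi_0,\dots,\Phi_{m-1}$. The pair thus vanishes if and only if $\Phi_m=-P^{-1}F_m$ for all $m\ge1$. ∎

**Remark 2.1.** Let $G(x,\xi):\mathbb C^d\to H^2$ be a smooth orthonormal frame of the eigenspace, so that $GG^*=\Pi$. Take $\Phi_0=G$ and $a=\Lambda I_d+G^*(\Phi-G)$. The same proof, with the same $P$, gives a $d\times d$ matrix Hamiltonian. It is scalar if $\Lambda$ is simple.

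## 3. The spectrum of $H_0$

We fix $x$ and $\hat\xi=\xi/|\xi|$, and write $k=|\xi|$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the eigenvalues of
$$
p(Z,\zeta)=T\zeta^2+(R+R^T)\zeta+Q,\qquad\zeta\in\mathbb R,
$$
with $R$ and $Q$ evaluated at $\hat\xi$. They are continuous, and for $b\in\mathbb C^3$,
$$
\langle p(Z,\zeta)b,b\rangle=C(Z)\big[\operatorname{sym}((\hat\xi+\zeta e_3)\otimes b)\big]\ge\tfrac\delta2(1+\zeta^2)|b|^2. \tag{3.1}
$$

The *limiting velocity* $v_L(Z)$ is the least $v>0$ for which $\big(\sum_{j,k}C_{ijkl}m_jm_k\big)-v^2\cos^2\!\varrho\,I$ is singular for some $m=\hat\xi\cos\varrho+e_3\sin\varrho$. This matrix is $T$ if $\cos\varrho=0$, and $\cos^2\!\varrho\,(p(Z,\tan\varrho)-v^2)$ otherwise. Hence
$$
v_L(Z)^2=\min_\zeta\lambda_1(Z,\zeta).
$$
We set $\Sigma=v_L(Z_I)^2$ and
$$
V(E)=\sum_{i=1}^3\big|\{(Z,\zeta)\in[Z_I,0]\times\mathbb R:\ \lambda_i(Z,\zeta)<E\}\big| .
$$
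Let $N(k,E)$ be the rank of the spectral projection of $H_0$ for $(-\infty,Ek^2)$. By the min–max principle, it is the supremum of the dimensions of the subspaces of $H^1$ on which $q(v)<Ek^2\|v\|^2$ for $v\ne0$.

**Lemma 3.1.** *There are numbers $\theta_n\to1$ such that, for all $n\ge1$, $k>0$ and $0<E\le\Sigma$,*
$$
\frac k{2\pi}V(E/\theta_n^2)-18n\ \le\ N(k,E)\ \le\ \frac k{2\pi}V(\theta_n^2E)+18n+3 .
$$

*Proof.* Put $\ell=|Z_I|/n$, $Z_j=-j\ell$ and $I_j=[Z_j,Z_{j-1}]$. By strong convexity and uniform continuity, there is $\theta=\theta_n\ge1$, tending to $1$, such that
$$
\theta^{-1}C(Z_j)[e]\le C(Z)[e]\le\theta\,C(Z_j)[e]\qquad(Z\in I_j,\ 1\le j\le n). \tag{3.2}
$$
On each cell $I_j$, consider the form $\int_{I_j}C(Z_j)[e(v)]\,\mathrm dZ$ on periodic $H^1$ functions. By (3.1), it is diagonalized by the modes $b\,e^{\mathrm ik\zeta Z}$, where $\zeta\in\frac{2\pi}{k\ell}\mathbb Z$ and $b$ runs through an eigenbasis of $p(Z_j,\zeta)$. The eigenvalues are $k^2\lambda_i(Z_j,\zeta)$. Let $M(E)$ be the number of modes, over all cells, with $\lambda_i(Z_j,\zeta)<E$. We claim that
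$$
M(E/\theta)-3n\le N(k,E)\le M(\theta E)+3(n+1). \tag{3.3}
$$

For the lower bound, take the span of the modes counted by $M(E/\theta)$, and require that the function on each cell vanish at its endpoints. By periodicity, this is $3n$ conditions. The resulting functions, extended by zero below $Z_I$, lie in $H^1$. By (3.2), the nonzero ones satisfy $q(v)<Ek^2\|v\|^2$.

For the upper bound, note that a subspace of $H^1$ of larger dimension contains some $v\ne0$ which vanishes at $Z_0,\dots,Z_n$ and is orthogonal to the modes counted by $M(\theta E)$. This $v$ is periodic on each cell, so (3.2) gives
$$
\int_{I_j}C(Z)[e(v)]\,\mathrm dZ\ge Ek^2\int_{I_j}|v|^2\,\mathrm dZ .
$$
The same inequality holds on $(-\infty,Z_I]$: extend that part of $v$ by zero, apply Plancherel's theorem, and use $p(Z_I,\zeta)\ge\Sigma\ge E$. Thus $q(v)\ge Ek^2\|v\|^2$, which proves (3.3).

It remains to count lattice points. For any $E>0$, the set $\{\zeta:\lambda_i(Z_j,\zeta)<E\}$ is open and bounded. Its boundary points are roots of the sextic $\det(p(Z_j,\zeta)-E)$, so it consists of at most five intervals. Therefore $M(E)$ differs by at most $15n$ from
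$$
\frac k{2\pi}\sum_{i,j}\ell\,\big|\{\zeta:\lambda_i(Z_j,\zeta)<E\}\big| .
$$
By (3.1) and (3.2), $\theta^{-1}\lambda_i(Z_j,\zeta)\le\lambda_i(Z,\zeta)\le\theta\lambda_i(Z_j,\zeta)$ on $I_j$. The sum thus lies between $V(E/\theta)$ and $V(\theta E)$, and the lemma follows from (3.3). ∎

The next statement contains [3, Theorems 3.2 and 3.3].

**Theorem 3.2.** *The essential spectrum of $H_0$ is $[\Sigma k^2,\infty)$. The rest of the spectrum consists of finitely many positive eigenvalues of finite multiplicity. If $\inf_Zv_L(Z)<v_L(Z_I)$, such eigenvalues exist for all large $k$.*

*Proof.* Lemma 3.1 gives $N(k,\Sigma)<\infty$. Zero is not an eigenvalue, since $e(v)=0$ forces first $v_3=0$ and then $v=0$ for $v\in H^1$. If $\inf v_L<v_L(Z_I)$, then $V(\Sigma/\theta_n^2)>0$ for some $n$, and the lemma gives $N(k,\Sigma)\to\infty$ as $k\to\infty$.

For $E\ge\Sigma$, the intermediate value theorem provides $\zeta\in\mathbb R$ and $b\neq0$ with $p(Z_I,\zeta)b=Eb$. Take $0\ne\chi\in C_c^\infty(-2,-1)$. The functions
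$$
v_s=s^{-1/2}\chi((Z-Z_I)/s)\,b\,e^{\mathrm ik\zeta Z}\in\mathcal D
$$
have constant norm, and $\|(H_0-Ek^2)v_s\|=\mathcal O(1/s)$ as $s\to\infty$. So the spectrum contains the interval $[\Sigma k^2,\infty)$, none of whose points is isolated. ∎

Theorem 2.1 therefore applies to every continuous branch of constant multiplicity below $\Sigma k^2$.

## 4. Weyl's laws

**Theorem 4.1.** *For $0<E\le\Sigma$,*
$$
N(k,E)=\frac k{2\pi}\big(V(E)+o(1)\big),\qquad k\to\infty .
$$
*For $E<\Sigma$, the same holds for the number of eigenvalues in $(0,Ek^2]$, and $V(E)=\sum_i|\{(Z,\zeta)\in\mathbb R^-\times\mathbb R:\lambda_i\le E\}|$.*

*Proof.* A level set $\{\lambda_i=E\}$ meets each line $Z=\text{const}$ in at most six points, so it has measure zero. Hence $V$ is continuous. Divide the inequalities of Lemma 3.1 by $k$, let $k\to\infty$, and then let $n\to\infty$.

If $E<E'<\Sigma$, the number of eigenvalues in $(0,Ek^2]$ lies between $N(k,E)$ and $N(k,E')$, and we let $E'\downarrow E$. The formula for $V(E)$ holds because $\lambda_i\ge\Sigma>E$ for $Z\le Z_I$. ∎

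This is the anisotropic law [3, Theorem 6.3], without the hypothesis that the $\lambda_i$ be smooth and with the threshold $E=\Sigma$ included.

**Remark 4.1.** In an isotropic medium with normalized Lamé moduli $\hat\lambda,\hat\mu$, the plane spanned by $\hat\xi,e_3$ and its normal line are invariant under $T,R,R^T,Q$. The proofs above apply unchanged to functions with values in either subspace, and both thresholds equal $\hat\mu(Z_I)$. On the line, $p=\hat\mu(1+\zeta^2)$. On the plane, $p$ has the eigenvalues $\hat\mu(1+\zeta^2)$ and $(\hat\lambda+2\hat\mu)(1+\zeta^2)$. This gives the laws for Love and Rayleigh waves [3, Theorems 6.1 and 6.2], the second of which is used for the inverse problem in [4].

## 5. An embedded Love mode

**Proposition 5.1.** *There is a medium with $\inf_Zv_L<v_L(Z_I)$ and a smooth simple eigenvalue $\Lambda$, embedded in the essential spectrum on an open set $U$, with the following property. No symbols $\Phi=\Pi+\epsilon\Phi_1+\cdots$, with $H^2$-valued coefficients, and $a=\Lambda I+\epsilon a_1+\cdots$ satisfy $H\circ\Phi=\Phi\circ a$ and either condition in (2.1), even modulo $\epsilon^2$.*

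The obstruction is the coupling to the continuous spectrum familiar from Fermi's golden rule: the Love mode radiates.

*Proof.* **The medium.** Take $Z_I=-1$ and the transversely isotropic tensor
$$
C_{1111}=C_{2222}=5,\quad C_{3333}=C_{1313}=C_{2323}=1,\quad C_{1212}=\nu,\quad C_{1122}=5-2\nu ,
$$
all components not determined from these by symmetry being zero. It is strongly convex for $0<\nu<5$. Let $\nu=\nu_0(Z)+f(Z)\sin x_2$. Here $\nu_0\le3$ is smooth, equals $3$ for $Z\le-1$, has minimum $\frac12$, and satisfies $\eta:=\int(3-\nu_0)\,\mathrm dZ<1$. The real function $f\in C_c^\infty(-1,0)$, with $|f|\le\frac14$, will be chosen below.

At $\xi=(1,0)$, $H_0$ splits into the Love operator $-\partial_Z^2+\nu$, with $v_2'(0)=0$, and the Rayleigh operator
$$
\mathcal R(v_1,v_3)=(-v_1''-\mathrm iv_3'+5v_1,\ -v_3''-\mathrm iv_1'+v_3),\qquad v_1'(0)+\mathrm iv_3(0)=v_3'(0)=0 .
$$
The matrix $\left(\begin{smallmatrix}\zeta^2+5&\zeta\\ \zeta&\zeta^2+1\end{smallmatrix}\right)$ is $\ge I$ and has the eigenvalue $1$ at $\zeta=0$. Hence $v_L^2=\min(1,\nu)$ in every direction, so $\Sigma=1$ and $\inf_Z v_L<v_L(Z_I)$.

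**The eigenvalue.** At $x=0$, the Love operator has essential spectrum $[3,\infty)$. It is bounded below by $3-\eta>2$, because $\sup|v|^2\le\|v\|^2+\|v'\|^2$. Testing with $e^{tZ}$ for small $t>0$ shows that it has spectrum below $3$. It therefore has a simple lowest eigenvalue $\Lambda\in(2,3)$, with a positive normalized eigenfunction $\varphi$. Both extend smoothly to a neighborhood $U$ of $(x,\xi)=(0,(1,0))$. The corresponding eigenfunction of $H_0$ is $u=\varphi(x,|\xi|,Z)\,(-\xi_2,\xi_1,0)/|\xi|$.

The exponential solutions $b\,e^{\mathrm i\zeta Z}$ of $(\mathcal R-\Lambda)\psi=0$ satisfy
$$
(\zeta^2+5-\Lambda)(\zeta^2+1-\Lambda)=\zeta^2 ,
$$
which has one positive and one negative root $\zeta^2$. The $L^2$ solutions are thus multiples of a single exponential, and the boundary conditions force them to vanish. This persists for $|\xi|$ near $1$, so $\Lambda$ is a simple embedded eigenvalue of $H_0$ on $U$, if $U$ is small.

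The bounded solutions form a three-dimensional space, so some bounded $\psi=(\psi_1,\psi_3)\ne0$ satisfies both boundary conditions. The component $\psi_1$ is analytic, and it is not identically zero, since otherwise the equations give $\psi_3=0$. At $x=0$, neither $\varphi$ nor $\psi$ depends on $f$. We may therefore choose $f$ with
$$
\int f\varphi\,\overline{\psi_1}\,\mathrm dZ\ne0. \tag{5.1}
$$

**The obstruction.** Suppose that $\Phi$ and $a$ exist. We work at $(0,(1,0))$, and write $g=\partial_{x_2}\varphi$, $\dot\Lambda=\partial_{x_2}\Lambda$ and $w=\Phi_1u$. As $u$ is real and normalized, $(\partial\Pi)u=\partial u$ for each first derivative in $(x,\xi)$. The terms of order $\epsilon$, applied to $u$, give
$$
(H_0-\Lambda)w=\Pi a_1u-H_1u+\mathrm i(\partial_{\xi_2}H_0)(ge_2)-\mathrm i\dot\Lambda\,\partial_{\xi_2}u .
$$
From the definitions,
$$
H_1u=-\mathrm if\varphi e_1,\qquad\partial_{\xi_2}u=-\varphi e_1,\qquad(\partial_{\xi_2}H_0)(ge_2)=(5-\nu)ge_1-\mathrm ig'e_3 .
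$$
Also $(\partial_{\xi_2}B)(ge_2)=0$, so both conditions in (2.1) say that $Bw=0$. Since $\Pi a_1u$ is parallel to $e_2$,
$$
(\mathcal R-\Lambda)(w_1,w_3)=\big(\mathrm i(5-\nu)g+\mathrm i(\dot\Lambda+f)\varphi,\ g'\big).
$$
Differentiating the Love equation in $x_2$ gives $-g''+(\nu-\Lambda)g=(\dot\Lambda-f)\varphi$ and $g'(0)=0$. Consequently $y=(w_1-\mathrm ig,\ w_3)$ is of class $H^2$, satisfies the boundary conditions of $\mathcal R$, and solves
$$
(\mathcal R-\Lambda)y=(2\mathrm if\varphi,\ 0).
$$
Pair this equation with $\psi$ and integrate by parts. The boundary terms vanish at $0$ by the boundary conditions. They vanish at $-\infty$ because $y,y'\to0$ while $\psi,\psi'$ are bounded. We obtain $\int f\varphi\,\overline{\psi_1}\,\mathrm dZ=0$, contrary to (5.1). ∎
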